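\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\let\ep=\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title{Banach spaces with micro-transitive isometry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a real or complex Banach space whose isometry group, in the operator norm topology, acts micro-transitively on the unit sphere. We show that $V$ is a Hilbert space, answering a question of Cabello S\'anchez, Dantas, Kadets, Kim, Lee and Mart\'in. It is in fact enough that the images of one unit vector, under the isometries at distance at most $1/4$ from the identity, be dense near that vector in the sphere. In particular, Mazur's rotation problem has a positive answer whenever the transitive group can be chosen norm separable.
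\end{abstract}

\section{Introduction}

Let $V$ be a real or complex Banach space with unit sphere $S_V$, and let $G(V)$ be its group of surjective linear isometries. The space is called {\it transitive} if $G(V)$ has only one orbit in $S_V$, and {\it almost transitive} if the orbits are dense. A finite dimensional transitive space is Euclidean, as one sees by averaging an inner product over $G(V)$. Mazur's rotation problem, recorded in \cite{banach}, asks whether every separable transitive space is a Hilbert space. Both hypotheses matter: for $1\leq p<\infty$, the space $L^p[0,1]$ is almost transitive and its ultrapowers are transitive (see the surveys \cite{br,cfr}).

Several positive answers are known in the presence of a suitable operator of finite rank. An almost transitive space is a Hilbert space if it is complex and has a hermitian projection of rank one \cite{kw}, or if it is real and has an isometric reflection \cite{sz} or a contractive projection onto a hyperplane \cite{r}. The same conclusion holds if the isometries which differ from the identity by an operator of finite rank act transitively \cite{cs}.

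A different approach is to ask that nearby vectors be related by isometries close to the identity. Let $I$ denote the identity operator and write
$$G_\ep=G_\ep(V)=\{g\in G(V): \|g-I\|\leq \ep\}.$$

\begin{defin}
The space $V$ is called {\it micro-transitive} if $G_\ep x$ is a neighbourhood of $x$ in $S_V$, for all $x\in S_V$ and $\ep>0$.
\end{defin}

This property was introduced by Cabello S\'anchez, Dantas, Kadets, Kim, Lee and Mart\'in \cite{six}. It is the conclusion of Effros' theorem \cite{effros} on transitive actions of Polish groups, required here for the norm topology of $G(V)$. It has been shown in \cite{six} that a micro-transitive space is uniformly convex and uniformly smooth, that its dual is micro-transitive, and that $p=2$ is the only possibility among the $L^p$-spaces. The question was raised there whether Hilbert spaces are the only examples (see also \cite{cfr}), and as far as we know it has remained open. There are two obstacles. No invariant mean is available to produce a quadratic form. Moreover, a closed group of operators need not be a Lie group in the norm topology, so that small isometries need not lie on one-parameter groups of isometries.

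We answer the question positively, under a hypothesis which involves only one vector and one value of $\ep$. The following result is proved in Theorem \ref{main}.\\

\noindent{\bf Main Theorem.}
{\it For a real or complex Banach space $V\neq\{0\}$, the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $V$ is a Hilbert space.
\item $V$ is micro-transitive.
\item For some $e\in S_V$, the closure of $G_{1/4}\,e$ is a neighbourhood of $e$ in $S_V$.
\end{enumerate}}

No separability is assumed. It follows that, in a space which is not a Hilbert space, every orbit of a norm separable group of isometries is meagre in the sphere. We do not settle Mazur's problem itself.

Our use of the evaluation map and of hermitian operators follows Chu's work \cite{chu} on Finsler symmetric cones, where a positive definite quadratic form is likewise missing. There, the Lie algebra of the linear automorphism group is evaluated at a base point $e$. The operators $Z-\theta Z$, for an involution $\theta$, serve as the left multiplications of a commutative algebra, and this algebra is identified with the help of the hermitian operators coming from the isotropy group of $e$. A similar algebra appears here, with the unit sphere in place of the cone. Surjectivity of the evaluation map now has to be proved, and we do so by means of the normaliser of the Lie algebra. There is also no symmetry to supply $\theta$, which is obtained instead from an inner product built out of skew-hermitian operators. The resulting algebra turns out to have zero product.

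Some further ingredients are classical. The product just mentioned is the Cartan tensor of Finsler geometry, and the equation (\ref{ode}) belongs to the theory of Minkowski planes \cite{bcs}. Maximising a cubic form on a sphere is a familiar device in affine differential geometry. The use of the commutator estimate (\ref{comm}) goes back to the proofs of Jordan's theorem on finite linear groups by Bieberbach and Frobenius.

Section \ref{loc} deals with the geometry of the norm, and Section \ref{skew} with the evaluation map. The algebra is studied in Section \ref{mains}, where the proof is completed.

\section{Locally transitive norms}\label{loc}

In this section and the next, $V$ is a real Banach space of dimension at least $2$, so that $S_V$ and $V\setminus\{0\}$ are connected. We denote by $L(V)$ the algebra of bounded operators on $V$, and write $\psi T$ for $\psi\circ T$ when $\psi\in V^*$ and $T\in L(V)$.

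Each set $G_\ep$ is closed under taking inverses and under conjugation by $G(V)$. For $g,h\in G(V)$, we have
\begin{equation}\label{comm}
\|ghg^{-1}h^{-1}-I\|=\|(g-I)(h-I)-(h-I)(g-I)\|\leq 2\|g-I\|\|h-I\|.
\end{equation}
If $\psi\in S_{V^*}$ and $x\in S_V$ satisfy $\psi(x)=1$, then
\begin{equation}\label{second}
|\psi(gx-x)|\leq \|g-I\|^2 \qquad (g\in G(V)).
\end{equation}
Indeed, $\psi(gx-x)$ and $\psi(g^{-1}x-x)$ are both non-positive, and their sum is $\psi(g^{-1}(g-I)^2x)$.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and let $\widehat V$ be the corresponding ultrapower of $V$, which contains $V$ isometrically. A bounded sequence $(T_n)$ in $L(V)$ induces an operator on $\widehat V$ of norm $\lim_{\mathcal U}\|T_n\|$, and a sequence in $G(V)$ induces an element of $G(\widehat V)$.

\begin{defin}
We call $V$ {\it locally transitive} if there exists $\delta>0$ such that $y\in G_{1/4}\,x$ whenever $x,y\in S_V$ and $\|x-y\|<\delta$.
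\end{defin}

\begin{lemma}\label{ultra}
Suppose that the closure of $G_{1/4}\,e$ is a neighbourhood of $e$ in $S_V$, for some $e\in S_V$. Then $\widehat V$ is locally transitive, and the isometries required for this can be induced by sequences in $G_{1/4}(V)$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that the closure of $G_{1/4}\,e$ contains every $y\in S_V$ with $\|y-e\|<\delta$. Let $x=\lim_n k_ne$ with $k_n\in G(V)$, and let $y\in S_V$ satisfy $\|y-x\|<\delta$. For large $n$ we have $\|k_n^{-1}y-e\|<\delta$, so there exists $g_n\in G_{1/4}$ with $\|g_ne-k_n^{-1}y\|<1/n$. Then $k_ng_nk_n^{-1}x\rightarrow y$, and $y$ lies in the closure of $G_{1/4}\,x$. In particular, the closure of the orbit $G(V)e$ is open in $S_V$. It therefore equals $S_V$, and the argument applies to every $x\in S_V$.

Now take unit vectors in $\widehat V$ at distance less than $\delta$, represented by sequences $(x_n)$ and $(y_n)$ in $S_V$. For $\mathcal U$-almost all $n$, there exists $g_n\in G_{1/4}$ with $\|g_nx_n-y_n\|<1/n$. Put $g_n=I$ for the remaining $n$. The induced isometry maps the first vector to the second.
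\end{proof}

The lemma applies in particular to a locally transitive space. Where the norm is differentiable at $x\neq 0$, we denote its derivative by $Jx$. This is the unique functional in $S_{V^*}$ taking the value $\|x\|$ at $x$, and $J(gx)=(Jx)g^{-1}$ for $g\in G(V)$. The next lemma adapts known arguments (cf.\,\cite{finet,six}).

\begin{lemma}\label{geom}
A locally transitive space $V$ is transitive and reflexive, and its norm is Fr\'echet differentiable on $V\setminus\{0\}$. For each $\psi\in S_{V^*}$, the set $\{\psi g: g\in G_{1/4}\}$ is a neighbourhood of $\psi$ in $S_{V^*}$.
\end{lemma}

\begin{proof}
The orbits in $S_V$ are open, so there is only one. Fix $0<\tau\leq 1/2$ with $4\tau<\delta$. Let $x,z\in S_V$ and let $\psi\in S_{V^*}$ satisfy $\psi(x)=1$. The unit vectors $(x\pm\tau z)/\|x\pm\tau z\|$ lie within distance $4\tau$ of $x$, and hence equal $g_\pm x$ for some $g_\pm\in G_{1/4}$. They are normed by $\psi_\pm=\psi g_\pm^{-1}$, where $\|\psi_+-\psi_-\|\leq 1/2$. Thus
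$$\|x+\tau z\|+\|x-\tau z\|=(\psi_++\psi_-)(x)+\tau(\psi_+-\psi_-)(z)\leq 2+\tau/2.$$
Since $\|x\pm z\|\leq\|x\pm\tau z\|+1-\tau$, we obtain $\|x+z\|+\|x-z\|\leq 4-3\tau/2$. So $V$ is uniformly non-square, and hence reflexive by James' theorem \cite{james}.

The norm of a reflexive space has a point of Fr\'echet differentiability, and its closed unit ball has a strongly exposed point (see \cite{fabian}). By transitivity, every $x\in S_V$ has both properties, the exposing functional being $Jx$. By reflexivity, $J$ maps $S_V$ onto $S_{V^*}$. If $x_n\in S_V$ and $Jx_n\rightarrow Jx$, then $Jx(x_n)\rightarrow 1$ and so $x_n\rightarrow x$. Hence every unit functional close enough to $Jx$ has the form $J(gx)=(Jx)g^{-1}$ with $g\in G_{1/4}$.
\end{proof}

\section{Skew-hermitian operators and evaluation maps}\label{skew}

The {\it skew-hermitian} operators on $V$ are the elements of
$$\fk=\fk(V)=\{T\in L(V): \exp tT\in G(V) \mbox{ for all } t\in\R\}.$$
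They form a closed real Lie subalgebra of $L(V)$, invariant under conjugation by $G(V)$ (cf.\,\cite{bd,ros}). We shall also need the normaliser
$$\fn=\{S\in L(V): [S,\fk]\subset\fk\},$$
a closed subspace of $L(V)$ which contains $I$ and $\fk$.

{\it For the rest of this section, $V$ is locally transitive.} Differentiating the function $t\mapsto\|(\exp tT)x\|$, we see that
\begin{equation}\label{range}
T\in\fk \quad\Longleftrightarrow\quad Jx(Tx)=0 \mbox{ for all } x\in S_V.
\end{equation}
In particular, $\fk x\subset\ker Jx$. Our aim is to obtain equality here.

\begin{lemma}\label{limit}
Let $g_n\in G(V)$ and $0<t_n\rightarrow 0$, and suppose that the sequence $T_n=(g_n-I)/t_n$ is bounded.
\begin{enumerate}[\upshape (i)]
\item If $e\in V$ and $T_ne\rightarrow z$, then $z\in\fk e$.
\item The operator induced by $(T_n)$ belongs to $\fk(\widehat V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
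By (\ref{second}), we have $|Jx(T_nx)|\leq t_n\|T_n\|^2$ for all $x\in S_V$. As $V$ is reflexive, $(T_n)$ has a cluster point $T$ in the weak operator topology. Then $T\in\fk$ by (\ref{range}), and $Te=z$, which proves (i). The space $\widehat V$ is locally transitive, and its support functional at $(x_n)$, where $x_n\in S_V$, is induced by $(Jx_n)$. So (ii) also follows from (\ref{range}).
\end{proof}

The logarithm of a small isometry need not be skew-hermitian, but it does normalise $\fk$. This gives the following result.

\begin{lemma}\label{onto}
For all nonzero $x\in V$ and $\psi\in V^*$, we have $\fn x=V$ and $\psi\fn=V^*$.
\end{lemma}

\begin{proof}
Let $g\in G_{1/4}$ and $\log g=\sum_{n\geq1}(-1)^{n-1}(g-I)^n/n$, so that $\|\log g\|\leq\log(4/3)$. The operator ${\rm ad}(\log g)$ on $L(V)$ has norm less than $\log 2$, and its exponential is ${\rm Ad}\,g$. It is therefore given by the logarithmic series in ${\rm Ad}\,g$, and leaves $\fk$ invariant. Thus $\log g\in\fn$. We also have
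\begin{equation}\label{log}
\|(\log g)x-(g-I)x\|\leq\|gx-x\|\sum_{n\geq2}\frac{4^{1-n}}{n}\leq\frac16\|gx-x\|.
\end{equation}

We may assume $\|x\|=1$. Fix $0<\tau\leq 1/2$ with $4\tau<\delta$, and let $\|z\|=\tau$. Put $\alpha=\|x+z\|$ and choose $g\in G_{1/4}$ with $x+z=\alpha gx$. Then
$$z=\alpha(g-I)x+(\alpha-1)x,\qquad \alpha\|gx-x\|\leq2\tau.$$
The operator $S=\alpha\log g+(\alpha-1)I\in\fn$ satisfies $\|S\|\leq1$ and, by (\ref{log}), $\|Sx-z\|\leq\tau/3$. By homogeneity, for every $z\in V$ there exists $S\in\fn$ with
$$\|S\|\leq\|z\|/\tau,\qquad \|Sx-z\|\leq\|z\|/3.$$
Repeating this for the remainders and summing the resulting series gives $z\in\fn x$.

The same argument applies to the map $S\mapsto\psi S$, by the last assertion of Lemma \ref{geom}.
\end{proof}

We now construct the quadratic forms. A bounded symmetric bilinear form $b$ on a Banach space $W$ will be called {\it nondegenerate} if the map $w\in W\mapsto b(w,\cdot)\in W^*$ is bounded below. If $b$ is also positive semi-definite, then the Schwarz inequality $\|b(w,\cdot)\|^2\leq\|b\|\,b(w,w)$ shows that $b$ is an inner product inducing an equivalent norm on $W$.

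\begin{lemma}\label{forms}
Let $e\in S_V$ and let $Y$ be the closure of $\fk e$. For each $\psi$ in the annihilator $Y^\perp\subset V^*$, there is a bounded operator $A_\psi:Y\longrightarrow V^*$ such that
$$A_\psi(Te)=-\psi T\qquad(T\in\fk).$$
It depends linearly on $\psi$, and is bounded below if $\psi\neq0$. The form $b_\psi(y,y')=(A_\psi y)(y')$ on $Y$ is symmetric, and $b_{Je}$ is positive semi-definite.
\end{lemma}

\begin{proof}
For $T\in\fk$ and $S\in\fn$, we have $[S,T]e\in Y$ and hence
\begin{equation}\label{swap}
\psi(TSe)=\psi(STe).
\end{equation}
By Lemma \ref{onto} and the open mapping theorem, the vectors $Se$ with $S$ in some bounded subset of $\fn$ cover the unit ball of $V$. So (\ref{swap}) gives $\|\psi T\|\leq c\|Te\|$, with $c$ independent of $T$, and $A_\psi$ is well defined and bounded. If $\psi\neq0$, the functionals $\psi S$ with $S$ in some bounded subset of $\fn$ cover the unit ball of $V^*$. Then (\ref{swap}) gives $\|Te\|\leq c'\|\psi T\|$.

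Symmetry is the case $S\in\fk$ of (\ref{swap}). Finally, $Je((\exp tT)e)$ attains its maximum at $t=0$, so that $b_{Je}(Te,Te)=-Je(T^2e)\geq0$.
\end{proof}

\begin{lemma}\label{pencil}
Let $e\in S_V$. Suppose there is an isometry $g\in G(V)$ such that
$$g\neq I,\qquad ge=e,\qquad (g-I)V\subset\fk e.$$
Then $\fk x=\ker Jx$ for all $x\neq0$.
\end{lemma}

\begin{proof}
Let $Y$ be the closure of $\fk e$, and $W$ the closure of $(g-I)V$. Then $\{0\}\neq W\subset Y$. By the mean ergodic theorem for an isometry of a reflexive space,
$$V=\ker(g-I)\oplus W.$$
In particular, $(g-I)W$ is dense in $W$.

Let $\psi\in Y^\perp$. Then $\psi g=\psi$. Since $gTe=(gTg^{-1})e$ for $T\in\fk$, the space $Y$ is $g$-invariant and
$$A_\psi(gy)=(A_\psi y)g^{-1}\qquad(y\in Y).$$
For $v\in\ker(g-I)$, the functional $y\mapsto(A_\psi y)(v)$ is therefore $g$-invariant, and so vanishes on $W$. It follows that, for $w\in W$, the norm of $A_\psi w$ is at most a constant times the norm of its restriction to $W$. By Lemma \ref{forms}, {\it the form $b_\psi$ is nondegenerate on $W$ whenever $\psi\neq0$.}

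In particular, $(W,b_{Je})$ is a nonzero Hilbert space. For any $\psi\in Y^\perp$, the form $b_\psi$ is represented on this space by a bounded self-adjoint operator, which has a real approximate eigenvalue $t$. Then $b_{\psi-tJe}$ fails to be nondegenerate on $W$, and hence $\psi=tJe$. This proves $Y=\ker Je$. By transitivity, $\fk x$ is dense in $\ker Jx$ for every $x\neq0$.

Now let $S\in\fn$ and $h=\exp tS$. Then $h\fk h^{-1}=\fk$, and therefore $h(\ker Jx)=\ker J(hx)$. The derivative of the function $x\mapsto\|hx\|/\|x\|$ thus vanishes on $\ker Jx$, as well as in the direction of $x$. So this function is constant (this is the smooth case of Koldobsky's theorem \cite{kold}). Its value is a continuous multiplicative function of $t$, say $\exp\mu t$, which means that $S-\mu I\in\fk$. Hence $\fn=\R I+\fk$. Lemma \ref{onto} now gives $V=\R x+\fk x$, and so $\fk x=\ker Jx$.
\end{proof}

\begin{lemma}\label{lie}
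In at least one of the spaces $V$ and $\widehat V$, we have $\fk x=\ker Jx$ for all $x\neq0$.
\end{lemma}

\begin{proof}
Call a number $\ep\geq0$ {\it free} if there exists $c>0$ such that
\begin{equation}\label{free}
\|gx-x\|\geq c\|g-I\|\qquad(g\in G_\ep(V),\ x\in S_V).
\end{equation}
Let $\ep_0\in[0,\infty]$ be the supremum of the free numbers. Every non-negative number below $\ep_0$ is free.

Suppose first that $\ep_0>1/4$. Let $e\in S_V$ and $z\in\ker Je$. We have
$$y_t:=\frac{e+tz}{\|e+tz\|}=e+tz+o(t)\qquad(t\rightarrow0).$$
For small $t>0$, choose $g_t\in G_{1/4}$ with $g_te=y_t$. By (\ref{free}), the operators $(g_t-I)/t$ are bounded, and Lemma \ref{limit}(i) gives $z\in\fk e$. So the assertion holds in $V$.

From now on, let $\ep_0\leq1/4$. Since $\ep_0+1/n$ is not free, there are $g_n\in G(V)$ and $e_n\in S_V$ with
$$\|g_n-I\|\leq\ep_0+\frac1n,\qquad\|g_ne_n-e_n\|<\frac1n\|g_n-I\|.$$
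Let $e\in\widehat V$ be the unit vector represented by $(e_n)$. We verify the hypothesis of Lemma \ref{pencil} in the locally transitive space $\widehat V$. The symbols $\fk$ and $\fn$ now refer to that space.

If $\ep_0=0$, the sequence $(g_n-I)/\|g_n-I\|$ induces an operator $T$ with $\|T\|=1$ and $Te=0$. It lies in $\fk$ by Lemma \ref{limit}(ii). Choose $t$ so that $g=\exp tT\neq I$. Then $ge=e$ and, by Lemma \ref{onto},
$$(g-I)\widehat V\subset T\widehat V=T\fn e=[T,\fn]e\subset\fk e.$$

If $0<\ep_0\leq1/4$, let $c$ be a constant in (\ref{free}) for $\ep=2\ep_0/3$. Then $\|g_n-I\|>2\ep_0/3$ for $n>1/c$. So $(g_n)$ induces an isometry $g\neq I$ with $ge=e$. Let $z\in\widehat V$ and $y_t=(e+tz)/\|e+tz\|$. For small $t>0$, Lemma \ref{ultra} provides an isometry $h_t$, induced by a sequence in $G_{1/4}(V)$, with $h_te=y_t$. Put
$$k_t=gh_tg^{-1}h_t^{-1},$$
so that $k_ty_t=gy_t$. By (\ref{comm}), $k_t$ is induced by a sequence of isometries whose $n$-th term is within $(\ep_0+1/n)/2$ of $I$. This is at most $2\ep_0/3$ for large $n$. Hence (\ref{free}) passes to $k_t$, and
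$$c\|k_t-I\|\leq\|k_ty_t-y_t\|=\frac{t\|(g-I)z\|}{\|e+tz\|}.$$
The operators $(k_t-I)/t$ are thus bounded as $t\rightarrow0$. Since $y_t\rightarrow e$, we have
$$\lim_{t\rightarrow0}\frac{k_t-I}{t}\,e=\lim_{t\rightarrow0}\frac{k_t-I}{t}\,y_t=(g-I)z.$$
Lemma \ref{limit}(i), applied in $\widehat V$, gives $(g-I)z\in\fk e$, as required.
\end{proof}

We shall use the following theorem of Graves \cite{graves}. If $F$ is a continuously differentiable map between Banach spaces and $F'(0)$ is surjective, then there is a constant $c$ such that every $y$ near $F(0)$ can be written as $y=F(S)$ with $\|S\|\leq c\|y-F(0)\|$.

\begin{lemma}\label{smooth}
Suppose that $\fk x=\ker Jx$ for all $x\neq0$. Then $f(x)=\|x\|^2/2$ is infinitely Fr\'echet differentiable on $V\setminus\{0\}$. For each $e\in S_V$, the form $f''(e)$ is an inner product inducing an equivalent norm on $V$, in which $e$ is a unit vector with orthogonal complement $\ker Je$.
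\end{lemma}

\begin{proof}
Let $\fg=\R I\oplus\fk$, so that $\fg x=V$ for all $x\neq0$. Suppose that $\Phi=f^{(k)}$ exists on $V\setminus\{0\}$, where $k\geq0$. For $S=\mu I+T\in\fg$, we have $f((\exp S)x)=(\exp2\mu)f(x)$, and hence
$$\Phi((\exp S)x)=(\exp\pi(S))\Phi(x).$$
Here $\pi(S)$ acts on bounded $k$-linear forms by
$$(\pi(S)P)(y_1,\ldots,y_k)=2\mu P(y_1,\ldots,y_k)-\sum_jP(y_1,\ldots,Sy_j,\ldots,y_k).$$
Fix $x\neq0$. If $Sx=0$, then $\exp tS$ fixes $x$ for all $t$, and so $\pi(S)\Phi(x)=0$. By the open mapping theorem, $\Lambda(Sx)=\pi(S)\Phi(x)$ defines a bounded linear map $\Lambda$ on $V$. For small $v\in V$, Graves' theorem gives $S\in\fg$ with $(\exp S)x=x+v$ and $\|S\|=O(\|v\|)$. Then $Sx=v+O(\|v\|^2)$ and
$$\Phi(x+v)=\Phi(x)+\Lambda(Sx)+O(\|v\|^2)=\Phi(x)+\Lambda v+O(\|v\|^2).$$
So $f^{(k+1)}$ exists, and the first assertion follows by induction.

Let $Y=\ker Je=\fk e$. Since $f'$ is positively homogeneous of degree $1$, we have $f''(e)(e,\cdot)=f'(e)=Je$. For $T\in\fk$ and $y\in V$, the function $f'((\exp tT)e)((\exp tT)y)$ is constant in $t$, which gives
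$$f''(e)(Te,y)=-Je(Ty).$$
Hence $f''(e)$ restricts to $b_{Je}$ on $Y$. The functionals $A_{Je}y$, for $y\in Y$, vanish at $e$, and $V=\R e\oplus Y$. By Lemma \ref{forms}, $b_{Je}$ is therefore nondegenerate and positive semi-definite on $Y$. This proves the second assertion.
\end{proof}

\section{Rotations of the unit sphere}\label{mains}

We can now prove the Main Theorem, with one more equivalent condition. For a complex space, $G(V)$ and $\fk$ are understood to consist of complex linear operators.

\begin{theorem}\label{main}
For a real or complex Banach space $V\neq\{0\}$, the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $V$ is a Hilbert space.
\item $V$ is micro-transitive.
\item For some $e\in S_V$, the closure of $G_{1/4}\,e$ is a neighbourhood of $e$ in $S_V$.
\item For some $e\in S_V$, the evaluation map $S\in\R I\oplus\fk\mapsto Se\in V$ is surjective.
\end{enumerate}
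\end{theorem}

\begin{proof}
All four conditions hold for $V=\R$, so we assume that the real dimension is at least $2$.

(i) $\Rightarrow$ (iv). The skew-adjoint operators map a unit vector $e$ onto the set of all $z$ with ${\rm Re}\,\langle z,e\rangle=0$.

(iv) $\Rightarrow$ (ii). Apply Graves' theorem to $S\mapsto(\exp S)e$. If $S=\mu I+T$ with $T\in\fk$, and $(\exp S)e$ is a unit vector, then $\mu=0$. Hence, for each $\ep>0$, there exists $\delta>0$ such that $G_\ep e$ contains all unit vectors within $\delta$ of $e$. By conjugation the same holds, with the same $\delta$, at every point of the orbit of $e$. This orbit is thus open and closed in $S_V$, and equals $S_V$.

(ii) $\Rightarrow$ (iii). This is immediate.

(iii) $\Rightarrow$ (i). We have to prove the parallelogram law. So we may regard $V$ as a real space, and we may replace it by a space which contains it isometrically. By Lemmas \ref{ultra} and \ref{lie}, we can assume that $V$ is locally transitive and that $\fk x=\ker Jx$ for all $x\neq0$.

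Let $f(x)=\|x\|^2/2$ and fix $e\in S_V$. By Lemma \ref{smooth}, $V$ is a Hilbert space in the inner product
$$\langle y,z\rangle=f''(e)(y,z),$$
whose norm we denote by $|\cdot|$. Let $E=e^\perp=\fk e$, and write $C=f'''(e)$ and $Q=f^{(4)}(e)$. Define a commutative product on $V$ by
$$\langle yz,w\rangle=C(y,z,w)\qquad(y,z,w\in V).$$
Since $f''$ is positively homogeneous of degree $0$, we have
\begin{equation}\label{euler}
f'''(x)(x,\cdot,\cdot)=0\qquad(x\neq0),
\end{equation}
and in particular all products lie in $E$. For $T\in\fk$, the isometries $\exp tT$ preserve $f''$ and $f'''$. Differentiating at $t=0$ gives
\begin{align}
C(Te,y,z)+\langle Ty,z\rangle+\langle y,Tz\rangle&=0,\label{inv2}\\
Q(Te,y,y,y)+3\langle Ty,y^2\rangle&=0.\label{inv3}
\end{align}
By (\ref{inv2}), multiplication by $Te$ is the operator $\theta T-T$, where $\theta T=-T^*$. We shall show that the product vanishes.

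Let $\Sigma=\{y\in E:|y|=1\}$. For $y\in\Sigma$, put
$$p(y)=\langle y^2,y\rangle,\qquad q(y)=Q(y,y,y,y)-\tfrac32\,p(y)^2,\qquad r(y)=y^2-p(y)y.$$
As $p$ is odd, we have $\lambda:=\sup_\Sigma p=\sup_\Sigma|p|<\infty$. The main step is to find a constant $M>0$ such that
\begin{equation}\label{key}
|q(y)|\leq M(\lambda-p(y))\qquad(y\in\Sigma).
\end{equation}

By the open mapping theorem, there exists $\kappa>0$ such that each $z\in E$ has the form $z=Te$, where $T\in\fk$ and $|Tv|\leq\kappa|z||v|$ for all $v\in V$. Let $y\in\Sigma$, and abbreviate $p=p(y)$ and $r=r(y)$. From (\ref{inv2}) we get
$$2\langle Ty,y\rangle=-\langle z,y^2\rangle=-p\langle z,y\rangle-\langle z,r\rangle.$$
Substituting $y^2=py+r$ in (\ref{inv3}) then yields
$$Q(z,y,y,y)=\tfrac32\,p^2\langle z,y\rangle+\tfrac32\,p\langle z,r\rangle-3\langle Ty,r\rangle.$$
With $m=\frac32\lambda+3\kappa$, it follows that
\begin{equation}\label{est}
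\left|Q(z,y,y,y)-\tfrac32\,p^2\langle z,y\rangle\right|\leq m|z||r|\qquad(z\in E).
\end{equation}
Taking $z=y$ gives $|q(y)|\leq m|r|$. Next let $z\in E$ be orthogonal to $y$. The derivatives of $p$ and $q$ along $\Sigma$, at $y$ in the direction $z$, are
$$3\langle r,z\rangle\qquad\mbox{and}\qquad 4Q(z,y,y,y)-9p\langle r,z\rangle.$$
Put $M=4m+9\lambda$. By (\ref{est}), the gradients on $\Sigma$ satisfy
\begin{equation}\label{grad}
\nabla p=3r,\qquad|\nabla q|\leq M|r|,\qquad\mbox{and also}\qquad|q|\leq M|r|.
\end{equation}

Consider $F=Mp\pm q$, with either sign. By (\ref{grad}), we have $|\nabla F|\geq2M|r|$. Since $F$ is the restriction of a continuous polynomial, its second derivatives along great circles of $\Sigma$, parametrised by arc length, are bounded by some $N>0$. Following the great circle in the direction of the gradient, we find
$$\sup_\Sigma F\geq F(y)+\frac{|\nabla F(y)|^2}{2N}\qquad(y\in\Sigma).$$
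Let $(y_n)$ be a maximising sequence for $F$. Then $\nabla F(y_n)\rightarrow0$. Hence $r(y_n)\rightarrow0$, and $q(y_n)\rightarrow0$ by (\ref{grad}). Therefore $\sup_\Sigma F\leq M\lambda$ for both signs, which is (\ref{key}).

Since $V$ is transitive, $\lambda$ does not depend on the base point $e$, and (\ref{key}) holds at every base point with the same constant $M$. We apply this along a plane section of the sphere.

Fix $y\in\Sigma$ and let $\Pi$ be the plane spanned by $e$ and $y$. By Lemma \ref{smooth}, $\Pi\cap S_V$ is a smooth closed curve. It has a periodic parametrisation $\gamma:\R\longrightarrow\Pi\cap S_V$ with
$$\gamma(0)=e,\qquad\dot\gamma(0)=y,\qquad f''(\gamma)(\dot\gamma,\dot\gamma)=1.$$
The unit circle of a normed plane has length at most $8$ in its own norm, and $\|f''(x)\|=\|f''(e)\|$ for all $x\in S_V$. So the period of $\gamma$ is at most $\ell=8\|f''(e)\|^{1/2}$, a bound which does not depend on $y$. Put
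$$u(s)=f'''(\gamma(s))(\dot\gamma(s),\dot\gamma(s),\dot\gamma(s)).$$
The vectors $\gamma$ and $\dot\gamma$ form a basis of $\Pi$ which is orthonormal for $f''(\gamma)$. Differentiating the identities $f'(\gamma)(\dot\gamma)=0$ and $f''(\gamma)(\dot\gamma,\dot\gamma)=1$ gives
$$f''(\gamma)(\ddot\gamma,\gamma)=-1,\qquad f''(\gamma)(\ddot\gamma,\dot\gamma)=-u/2.$$
In other words,
\begin{equation}\label{ode}
\ddot\gamma=-\gamma-\tfrac12\,u\dot\gamma.
\end{equation}
Together with (\ref{euler}), this implies
$$\dot u=f^{(4)}(\gamma)(\dot\gamma,\dot\gamma,\dot\gamma,\dot\gamma)-\tfrac32\,u^2.$$
Thus $u(s)$ and $\dot u(s)$ are the values at $\dot\gamma(s)$ of the functions $p$ and $q$ for the base point $\gamma(s)$. By (\ref{key}), we have $|\dot u|\leq M(\lambda-u)$, and Gronwall's inequality gives
\begin{equation}\label{gron}
\lambda-u(s)\leq\exp(M\ell)\,(\lambda-p(y))\qquad(s\in\R).
\end{equation}

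On the other hand, let $\omega=\det(\gamma,\dot\gamma)$, computed in a fixed basis of $\Pi$. This function is periodic and nowhere zero, and $\dot\omega=-u\omega/2$ by (\ref{ode}). At a maximum of $\omega$ we have $u=0$. Hence (\ref{gron}) yields
$$0\leq\lambda\leq\exp(M\ell)\,(\lambda-p(y)).$$
As $y\in\Sigma$ was arbitrary, we can let $p(y)$ tend to $\lambda$, and conclude that $\lambda=0$.

It follows that $u$ vanishes identically, and (\ref{ode}) has the solution
$$\gamma(s)=(\cos s)e+(\sin s)y.$$
So $\|\cdot\|$ and $|\cdot|$ agree on $\Pi$. These planes cover $V$, and therefore $V$ is a Hilbert space.
\end{proof}

\begin{exa}
For $1\leq p<\infty$ and $p\neq2$, the space $V=L^p[0,1]$ is almost transitive, and $G_2=G(V)$. Hence the constant $1/4$ in (iii) cannot be replaced by $2$. We do not know the best constant.
\end{exa}

\begin{corollary}\label{nowhere}
If $V$ is not a Hilbert space, then $G_{1/8}\,e$ is nowhere dense in $S_V$, for every $e\in S_V$.
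\end{corollary}

\begin{proof}
Otherwise the closure of $G_{1/8}\,e$ has an interior point of the form $ke$ with $k\in G_{1/8}$. Since $k^{-1}G_{1/8}\subset G_{1/4}$, condition (iii) of Theorem \ref{main} holds.
\end{proof}

\begin{corollary}\label{sep}
Let $\Gamma\subset G(V)$ be separable in the operator norm, and suppose that $\Gamma e$ is not meagre in $S_V$ for some $e\in S_V$. Then $V$ is a Hilbert space. In particular, this is so if a norm separable group of isometries acts transitively on $S_V$.
\end{corollary}

\begin{proof}
If $(g_n)$ is dense in $\Gamma$, then $\Gamma e$ is covered by the sets $g_nG_{1/8}\,e$. One of these is somewhere dense, and Corollary \ref{nowhere} applies. The last assertion follows from Baire's theorem.
\end{proof}

\begin{exa}
Suppose that $V^*$ is separable, so that the compact operators on $V$ form a norm separable space. If the isometries of the form $I+K$, with $K$ compact, act transitively on $S_V$, then $V$ is a Hilbert space by Corollary \ref{sep}. For spaces with separable dual, this extends the theorem of \cite{cs} from finite rank perturbations to compact ones.
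\end{exa}

\begin{xrem}
For a separable transitive space, Effros' theorem shows that $G(V)$ acts micro-transitively in the strong operator topology. By Theorem \ref{main}, Mazur's problem is equivalent to the question whether it must then do so in the norm topology as well.
\end{xrem}

\end{document}
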